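\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\G}{{\mathbb G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{( #1 \,|\, #2 )}

\begin{document}

\large
\title{A Note on Splitting the Convolution Product of a Compact Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a compact quantum group. Daws showed that $\G$ is of Kac type if the
product $L^1(\G)\proten L^1(\G)\rightarrow L^1(\G)$ is split by a contractive morphism
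of operator bimodules, and Caspers, Lee and Ricard removed the word ``contractive''.
We prove that the module property and complete boundedness can be removed as well:
the product has a bounded linear right inverse if and only if $\G$ is of Kac type.
Indeed, outside the Kac case, some operator from $L^1[0,1]$ to $L^1(\G)$ has no
bounded lift. The obstruction is an abelian subalgebra of $L^\infty(\G)$ which is the
range of a normal conditional expectation, but whose image under the coproduct is not
the range of any bounded normal projection.
\end{abstract}

\section{Introduction}

A \emph{splitting morphism} for a completely contractive Banach algebra is a completely
bounded bimodule map which is a right inverse to the product, and an algebra which
has one is called \emph{operator biprojective}. We are concerned with the convolution
algebra $M_*=L^1(\G)$ of a quantum group, whose product
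$\Delta_*:M_*\proten M_*\rightarrow M_*$ is the preadjoint of the coproduct
$\Delta:M\rightarrow M\vnten M$. Aristov \cite{aristov} proved that a splitting morphism
can exist only when $\G$ is compact. For compact Kac algebras one does exist, by
\cite{RX} and \cite{aristov}.

The first result in the other direction is due to Daws \cite[Theorem~3.4]{daws}: a
compact quantum group with a contractive splitting morphism is of Kac type. Caspers,
Lee and Ricard \cite[Theorem~1.1]{CLR} then obtained this conclusion from an arbitrary
splitting morphism, and even from operator biflatness. Crann has since studied
biflatness for discrete quantum groups, and one-sided versions of these
properties, in \cite{crann1,crann2}. The proofs in \cite{daws} and \cite{CLR} both
begin with the fact that the bimodule property almost determines the adjoint of a
splitting morphism on coefficients of corepresentations. In \cite{CLR} the resulting
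formula is then tested against matrices, so complete boundedness is used as well.

In this note we show that the obstruction is already present at the level of Banach
spaces. If $\G$ is compact and not of Kac type, then $\Delta_*$ has no bounded linear
right inverse, and not even a Lipschitz one. More strongly, there is a bounded operator
$L^1[0,1]\rightarrow M_*$ which does not lift through $\Delta_*$. This is
Theorem~\ref{main}. It contains the results of \cite{daws} and \cite{CLR} just quoted,
and it rules out one-sided operator projectivity with any constant. It also shows that
$\Delta(M)$ is the range of a normal conditional expectation on $M\vnten M$ only in
the Kac case; we have not found even this special case in the literature.

Without a module property there is no formula to work with, so we study instead the
standard Hilbert space of $M\vnten M$, viewed as an $M$-bimodule through $\Delta$.
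In Section~\ref{sec:hom} we show that coefficients of high tensor powers of a
corepresentation are, on average, far from commuting with any given vector. A recurrence
argument finds such coefficients whose modular eigenvalue is close to $1$. In
Section~\ref{sec:ab} we use them to build an abelian subalgebra in the centraliser of
a small perturbation of the Haar state, and in Section~\ref{sec:main} we deduce the theorem.

For operator spaces we refer to \cite{ER}. The symbol $\proten$ stands for the
operator space projective tensor product, so that $M_*\proten M_*=(M\vnten M)_*$.
Inner products $\ip{\cdot}{\cdot}$ are linear in the first variable.

\section{Compact quantum groups}

Throughout, $(A,\Delta)$ is a reduced compact quantum group, see \cite{timm,woro}.
Let $\varphi$ be its Haar state, with GNS space $H$ and cyclic vector $\Omega$, and let
$M=A''$. Then $\varphi$ is a faithful normal state on $M$, and $\Delta$ is a normal
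injective unital $*$-homomorphism from $M$ to $M\vnten M$. The quantum group is of
\emph{Kac type} when $\varphi$ is a trace.

We need a little modular theory, all of which can be found in \cite{tak2}. The
\emph{centraliser} of a normal positive functional $\omega$ consists of those $a$ with
$\omega(ax)=\omega(xa)$ for all $x$. By Takesaki's theorem, if $\omega$ is faithful, then
any von Neumann subalgebra invariant under its modular group is the range of an
$\omega$-preserving normal conditional expectation. This applies in particular to
subalgebras of the centraliser.

Let $(\sigma_t)$ and $J$ be the modular group and conjugation of $\varphi$, and let $M$
act on the right of $H$ by $\xi x=Jx^*J\xi$. We call $a\in M$ \emph{homogeneous of degree}
$\kappa>0$ if $\sigma_t(a)=\kappa^{it}a$ for all $t\in\R$. In this case
\begin{equation}\label{eq:kms}
\Omega a=\kappa^{1/2}a\Omega, \qquad \varphi(ax)=\kappa\varphi(xa) \qquad (x\in M).
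\end{equation}
The elements of degree $1$ form the centraliser $D$ of $\varphi$, on which $\varphi$ is a
trace. Degrees multiply, and are inverted by taking adjoints. If $a=v|a|$ is the polar
decomposition of an element of degree $\kappa$, then $|a|\in D$ and $v$ has degree $\kappa$.

The algebra $M\vnten M$ is in standard form on $K=H\otimes H$, with cyclic and separating
vector $\Xi=\Omega\otimes\Omega$ and conjugation $J\otimes J$. Order $K$ by its natural
cone $\mc P$. This cone is self-dual, and $b\mc Pb^*\subseteq\mc P$ for $b\in M\vnten M$.
The vectors $\xi$ with $0\leq\xi\leq\Xi$ span a dense subspace, because they include
$\nabla^{1/4}x\Xi$ for $0\leq x\leq1$, where $\nabla$ is the modular operator. Each normal
state $\omega$ of $M\vnten M$ is given by a unique vector $\zeta\in\mc P$, and uniqueness
implies that $b\zeta=\zeta b$ for $b$ in the centraliser of $\omega$. We make $K$ into
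an $M$-bimodule by setting
\[ a\cdot\xi\cdot b=\Delta(a)\xi\Delta(b) \qquad (a,b\in M,\ \xi\in K), \]
and say that $\xi$ \emph{commutes} with $a$ if $a\cdot\xi=\xi\cdot a$.

By \cite[Proposition~2.1]{daws}, we can choose representatives
$v^\alpha\in\mathbb M_{n_\alpha}(A)$ of the irreducible unitary corepresentations, and
numbers $\lambda^\alpha_i>0$, such that $v^\alpha_{ij}$ is homogeneous of degree
$\lambda^\alpha_i\lambda^\alpha_j$ and
\begin{equation}\label{eq:orth}
\varphi\big((v^\alpha_{ij})^*v^\beta_{kl}\big)
=\frac{\delta_{\alpha\beta}\delta_{ik}\delta_{jl}}{\lambda^\alpha_i\Tr_\alpha},
\qquad \Tr_\alpha=\sum_i\lambda^\alpha_i=\sum_i(\lambda^\alpha_i)^{-1}.
\end{equation}
The $v^\alpha_{ij}$ span a dense $*$-subalgebra of $A$, and $\varphi$ is a trace exactly
when every $\lambda^\alpha_i$ equals $1$.

\begin{proposition}\label{corep}
Suppose that $(A,\Delta)$ is not of Kac type. Then there are a unitary corepresentation
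$u\in\mathbb M_n(A)$ and positive numbers $\lambda_1,\dots,\lambda_n$ such that $u_{ij}$
is homogeneous of degree $\lambda_i\lambda_j$, the list $(\lambda_i^{-1})$ is a
rearrangement of $(\lambda_i)$, and $d=\sum_i\lambda_i$ satisfies $d>n$.
\end{proposition}
\begin{proof}
Choose $\alpha$ with some $\lambda^\alpha_i\neq1$. The matrix with entries
$(\lambda^\alpha_i/\lambda^\alpha_j)^{1/2}(v^\alpha_{ij})^*$ is the unitary form of the
conjugate corepresentation, see \cite[Proposition~3.2.17]{timm} or
\cite[Proposition~2.1]{CLR}. Its entries have degrees
$(\lambda^\alpha_i\lambda^\alpha_j)^{-1}$. Let $u$ be its direct sum with $v^\alpha$.
Then $d=\sum_i\big(\lambda^\alpha_i+(\lambda^\alpha_i)^{-1}\big)>2n_\alpha=n$.
\end{proof}

\section{Homogeneous elements}\label{sec:hom}

Until Theorem~\ref{abelian} we suppose that $(A,\Delta)$ is not of Kac type and that $M_*$
is separable, and we fix $u$ as in Proposition~\ref{corep}.

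Let $L=\{1,\dots,n\}^2$, which we regard as an alphabet. For a letter $\ell=(i,j)$, put
\[ a_\ell=(\lambda_j/d)^{1/2}u_{ij}, \qquad \kappa_\ell=\lambda_i\lambda_j. \]
Since $u$ is unitary,
\begin{equation}\label{eq:marg}
\sum_i a_{(i,j)}^*a_{(i,j)}=\frac{\lambda_j}{d}1, \qquad
\sum_j \kappa_{(i,j)}^{-1}a_{(i,j)}a_{(i,j)}^*=\frac{\lambda_i^{-1}}{d}1.
\end{equation}
For a word $w=\ell_1\cdots\ell_r$, of length $|w|=r$, let $a_w=a_{\ell_r}\cdots a_{\ell_1}$.
This is homogeneous of degree $\kappa_w=\kappa_{\ell_1}\cdots\kappa_{\ell_r}$. By
(\ref{eq:marg}), for every word $w$, including the empty word for which $a_w=1$,
\begin{equation}\label{eq:ext}
\sum_{\ell\in L}a_{w\ell}^*a_{w\ell}=a_w^*a_w, \qquad
\sum_{\ell\in L}\kappa_{\ell w}^{-1}a_{\ell w}a_{\ell w}^*=\kappa_w^{-1}a_wa_w^*.
\end{equation}

The following calculation is the only place in this section or the next where the formula
for $\Delta(u_{ij})$ enters an estimate. The ratio of the dimension to the quantum
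dimension appears in a closely related calculation at the end of \cite{daws}, and the
idea of amplifying it by tensor powers is taken from \cite{CLR}.

\begin{lemma}\label{decay}
For each $r\geq1$,
\[ \sum_{|w|=r}\kappa_w^{-1/2}\ip{a_w\cdot\Xi}{\Xi\cdot a_w}=(n/d)^r. \]
\end{lemma}
\begin{proof}
First let $r=1$. From (\ref{eq:kms}) we get
$\Xi\cdot u_{ij}=(\lambda_i\lambda_j)^{1/2}\sum_l\lambda_l\,u_{il}\Omega\otimes u_{lj}\Omega$.
So the sum equals
\[ \frac1d\sum_{i,j,k,l}\lambda_j\lambda_l\,\varphi(u_{il}^*u_{ik})\varphi(u_{lj}^*u_{kj})
=\frac1d\sum_{j,k}\lambda_j\lambda_k\,\varphi(u_{kj}^*u_{kj})
=\frac1d\sum_{j,k}\varphi(u_{kj}u_{kj}^*)=\frac nd. \]
For general $r$, apply this calculation to the unitary corepresentation with entries
$u_{i_rj_r}\cdots u_{i_1j_1}$. It has size $n^r$, and the associated numbers
$\lambda_{i_1}\cdots\lambda_{i_r}$ have sum $d^r$.
\end{proof}

We wish to keep only words whose degree is close to $1$. To do this without losing mass,
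we follow the logarithm of the degree as letters are added, and stop at its $N$th return
to a short interval. The proof that returns occur is the classical one for
real cocycles without drift, compare \cite{atkinson}.

\begin{lemma}\label{return}
Let $\epsilon>0$. For each $N\geq1$ there is a function $c_N$ from the set of words to
$[0,1]$, in such a way that:
\begin{enumerate}
\item[(a)] $c_N(w)=0$ unless $|w|\geq N$ and $|\log\kappa_w|<\epsilon$;
\item[(b)] $\sum_w c_N(w)a_w^*a_w\leq1$ and $\sum_w c_N(w)\kappa_w^{-1}a_wa_w^*\leq1$;
\item[(c)] $\limsup_N\sum_w c_N(w)\varphi(a_w^*pa_wp)\geq\varphi(p)^2$ for every
projection $p\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=[0,\epsilon)$. Given $w=\ell_1\cdots\ell_r$ and $s\in\R$, consider the path
$s_k=s+\log\kappa_{\ell_1\cdots\ell_k}$, for $0\leq k\leq r$. Let $I_N(w)$ be the Borel
set of those $s$ for which $s_0,s_r\in I$, and $s_k\in I$ for exactly $N+1$ values of $k$.
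Let $c_N(w)$ be the Lebesgue measure of $I_N(w)$ divided by $\epsilon$. Then (a) is clear.

For fixed $s$, among the words $w$ with $s\in I_N(w)$, none is a proper initial segment of
another. For fixed $t$, among the words with $t-\log\kappa_w\in I_N(w)$, whose paths all
end at $t$, none is a proper final segment of another. Take finitely many words from one
of these families, and use (\ref{eq:ext}) to extend them in all possible ways to a common
length, on the right for the first family and on the left for the second. No word is
obtained twice, and so
\begin{equation}\label{eq:stop}
\sum_{w:\ s\in I_N(w)}a_w^*a_w\leq1, \qquad
\sum_{w:\ t-\log\kappa_w\in I_N(w)}\kappa_w^{-1}a_wa_w^*\leq1.
\end{equation}
Averaging over $s,t\in I$ gives (b).

We claim that when $N=1$, the first sum in (\ref{eq:stop}) equals $1$ for almost every
$s\in I$. By (\ref{eq:kms}) and (\ref{eq:ext}), there is a shift-invariant probability
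measure $\mu$ on $X=L^{\mathbb Z}$ with
\[ \mu\{x: x_1\cdots x_r=w\}=\varphi(a_w^*a_w)=\kappa_w^{-1}\varphi(a_wa_w^*)
\qquad (|w|=r). \]
Write $x_k=(i_k,j_k)$ and $S_r(x)=\log\kappa_{x_1\cdots x_r}$. By (\ref{eq:marg}), the $j_k$
form an independent sequence with common law $(\lambda_j/d)$, and the $i_k$ form an
independent sequence with common law $(\lambda_i^{-1}/d)$. The strong law of large
numbers, applied to each sequence separately, gives
\[ \frac{S_r}{r}\longrightarrow
\frac1d\sum_j\lambda_j\log\lambda_j+\frac1d\sum_i\lambda_i^{-1}\log\lambda_i=0
\qquad\text{almost everywhere}, \]
the limit vanishing because $(\lambda_i^{-1})$ is a rearrangement of $(\lambda_i)$.

The bijection $\Theta(x,s)=\big((x_{k+1})_k,\,s+S_1(x)\big)$ of $X\times\R$ preserves
the product of $\mu$ and Lebesgue measure. Let $Y$ consist of the points of $X\times I$
which never return to $X\times I$ under $\Theta$, so that the sets $\Theta^r(Y)$ are pairwise
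disjoint. If $Y$ were not null, then by Egorov's theorem $S_r/r\rightarrow0$ uniformly on some
$Y'\subseteq Y$ of positive measure. The $R$ disjoint sets
$\Theta(Y'),\dots,\Theta^R(Y')$, all of the same positive measure, would then lie in
$X\times[-b_R,b_R]$ with $b_R/R\rightarrow0$, which is impossible. So $Y$ is null.
By Fubini's theorem, $\sum_{w:\,s\in I_1(w)}\varphi(a_w^*a_w)=1$ for almost every $s\in I$,
and the claim follows as $\varphi$ is faithful.

We may therefore define a normal unital completely positive map $\Phi$ on $L^\infty(I,D)$ by
\[ \Phi(y)(s)=\sum_{w:\ s\in I_1(w)}a_w^*\,y(s+\log\kappa_w)\,a_w. \]
Let $\tau(y)=\epsilon^{-1}\int_I\varphi(y(s))\,ds$, a tracial state. For $y\geq0$,
(\ref{eq:kms}) and (\ref{eq:stop}) show that
\[ \tau(\Phi(y))=\frac1\epsilon\int_I\varphi\Big(y(t)
\sum_{w:\ t-\log\kappa_w\in I_1(w)}\kappa_w^{-1}a_wa_w^*\Big)\,dt\leq\tau(y). \]
By the Kadison--Schwarz inequality, $\Phi$ extends to a contraction on $L^2(\tau)$. Let $Q$
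be the orthogonal projection onto its fixed vectors, which include $1$. Regard $p$ as a
constant function. By the mean ergodic theorem, the Ces\`aro means of $\tau(\Phi^N(p)p)$
converge to $\|Qp\|_2^2\geq\tau(p)^2=\varphi(p)^2$. On the other hand, cutting a path at
its visits to $I$ shows that $\Phi^N(p)(s)=\sum_{w:\,s\in I_N(w)}a_w^*pa_w$. Hence
$\tau(\Phi^N(p)p)=\sum_wc_N(w)\varphi(a_w^*pa_wp)$, and (c) follows.
\end{proof}

\begin{proposition}\label{small}
Let $p\in D$ be a non-zero projection, let $\eta\in p\cdot K\cdot p$, and let
$\delta,\epsilon>0$. Then there is $a\in pMp$, homogeneous of some degree $\kappa$ with
$|\log\kappa|<\epsilon$, such that
\[ |\ip{a\cdot\eta}{\eta\cdot a}|<\delta\varphi(a^*a). \]
\end{proposition}
\begin{proof}
With $c_N$ as in Lemma~\ref{return}, set
\[ B_N(\xi,\zeta)=\sum_wc_N(w)\kappa_w^{-1/2}|\ip{a_w\cdot\xi}{\zeta\cdot a_w}|
\qquad (\xi,\zeta\in K). \]
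By (b) and the Cauchy--Schwarz inequality,
\[ B_N(\xi,\zeta)^2\leq\Big(\sum_wc_N(w)\|a_w\cdot\xi\|^2\Big)
\Big(\sum_wc_N(w)\kappa_w^{-1}\|\zeta\cdot a_w\|^2\Big)\leq\|\xi\|^2\|\zeta\|^2. \]
Suppose that $0\leq\xi,\zeta\leq\Xi$. For $b\in M\vnten M$ we have
$\ip{b\xi}{\zeta b}=\ip{b\xi b^*}{\zeta}$, which lies between $0$ and
$\ip{b\Xi b^*}{\Xi}=\ip{b\Xi}{\Xi b}$ by the properties of $\mc P$. Thus (a) and
Lemma~\ref{decay} give
\[ B_N(\xi,\zeta)\leq\sum_{r\geq N}(n/d)^r\longrightarrow0. \]
Such vectors span a dense subspace of $K$, and the $B_N$ are uniformly bounded and are
seminorms in each variable. Hence $B_N(\xi,\zeta)\rightarrow0$ for all $\xi,\zeta\in K$.
In particular,
\[ \sum_wc_N(w)|\ip{a_w\cdot\eta}{\eta\cdot a_w}|\leq e^{\epsilon/2}B_N(\eta,\eta)
\longrightarrow0. \]
Comparing this with (c), we find a word $w$ with $|\log\kappa_w|<\epsilon$ and
$|\ip{a_w\cdot\eta}{\eta\cdot a_w}|<\delta\varphi(a_w^*pa_wp)$. Let $a=pa_wp$. Then
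$\varphi(a^*a)=\varphi(a_w^*pa_wp)$, while
$\ip{a\cdot\eta}{\eta\cdot a}=\ip{a_w\cdot\eta}{\eta\cdot a_w}$ because
$\eta=p\cdot\eta\cdot p$.
\end{proof}

\begin{lemma}\label{pi}
In Proposition~\ref{small}, suppose further that $\eta$ commutes with $pDp$. Then there is a
non-zero partial isometry $v\in pMp$, homogeneous of some degree $\kappa$ with
$|\log\kappa|<\epsilon$, such that
\[ \re\ip{v\cdot\eta}{\eta\cdot v}<\delta\varphi(v^*v), \]
and such that either $v$ is a projection or $v^2=0$.
\end{lemma}
\begin{proof}
Let $a=v_0|a|$ be the polar decomposition of the element given by the proposition, and let
$p_0=v_0^*v_0$. For $b\in p_0Dp_0$ set
$g(b)=\re\big(\ip{v_0b\cdot\eta}{\eta\cdot v_0}-\delta\varphi(b)\big)$, so that $g$ is the
real part of a normal functional. As $\eta$ commutes with $b^*$,
\[ g(bb^*)=\re\ip{v_0b\cdot\eta}{\eta\cdot v_0b}-\delta\varphi(b^*b). \]
Taking $b=|a|$ gives $g(a^*a)<0$. Since $a^*a=\int_0^\infty1_{(t,\infty)}(a^*a)\,dt$, there
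is a projection $q\in p_0Dp_0$ with $g(q)<0$.

If $\kappa=1$, then $\eta$ commutes with $v_0$, so
$g(q)=\ip{q\cdot\eta}{\eta\cdot q}-\delta\varphi(q)$, and we take $v=q$.

Suppose that $\kappa\neq1$. We show that every non-zero projection $q'\leq q$ in $D$
dominates a non-zero projection $q''\in D$ with $q''v_0q''=0$. The projection
$v_0q'v_0^*\in D$ has trace $\kappa\varphi(q')$. Put
\[ q''=q'\wedge(1-v_0q'v_0^*)\quad\text{if }\kappa<1, \qquad
q''=v_0^*\big(v_0q'v_0^*\wedge(1-q')\big)v_0\quad\text{if }\kappa>1. \]
In each case the infimum has trace at least $|1-\kappa|\varphi(q')>0$, and $q''$ is
orthogonal to $v_0q''v_0^*$, as needed. By maximality, $q$ is an orthogonal sum of
projections $q_k\in D$ with $q_kv_0q_k=0$. One of them has $g(q_k)<0$, and we take
$v=v_0q_k$.
\end{proof}

\section{Abelian subalgebras}\label{sec:ab}

We now construct an abelian subalgebra of $M$ which commutes with no non-zero vector of $K$.
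The method, that of repeatedly refining a partition of unity so as to shrink the diagonal
part of a given vector, is due to Popa \cite{popa}. Haagerup \cite{haagerup} combined it
with small perturbations of a state, as we shall do here.

Let $p\in D$ be a non-zero projection. By a \emph{frame} for $p$ we mean a finite family $F$
of non-zero partial isometries in $pMp$ such that $\sum_{f\in F}f^*f=p$, and $ff^*\in D$ for
each $f\in F$. Define
\[ \psi_F(x)=\sum_{f\in F}\varphi(fxf^*), \qquad
P_F\xi=\sum_{f\in F}f^*f\cdot\xi\cdot f^*f \qquad (x\in pMp,\ \xi\in K). \]
The projections $f^*f$ are mutually orthogonal, and lie in the centraliser of $\psi_F$.
The operator $P_F$ is an orthogonal projection, and
$\|P_F\xi\|^2=\sum_f\|f\cdot\xi\cdot f^*\|^2$.

\begin{lemma}\label{frame}
Let $p\in D$ be a non-zero projection, let $\xi\in p\cdot K\cdot p$, and let $\epsilon>0$.
There is a frame $F$ for $p$ with $e^{-\epsilon}\varphi\leq\psi_F\leq e^\epsilon\varphi$ on
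$pMp$, and with $\|P_F\xi\|^2\leq\frac{63}{64}\|\xi\|^2$.
\end{lemma}
\begin{proof}
We may suppose that $\|\xi\|=1$. It is enough to find a frame $F$, with $\psi_F$ as stated,
such that the span of $\{f^*f:f\in F\}$ contains a unitary $z$ of $pMp$ with
\begin{equation}\label{eq:move}
\|z\cdot\xi-\xi\cdot z\|>1/4.
\end{equation}
For $P_F\xi$ commutes with $z$, so (\ref{eq:move}) forces $\|\xi-P_F\xi\|>1/8$.

If some unitary of $pDp$ satisfies (\ref{eq:move}), then so does one with finite spectrum.
Its spectral projections form a frame with $\psi_F=\varphi$, and we are done. Otherwise,
let $\eta$ be the vector of least norm in the closed convex hull of the vectors
$z\cdot\xi\cdot z^*$, where $z$ runs over the unitaries of $pDp$. Then $\eta$ commutes with
$pDp$, and $\|\eta-\xi\|\leq1/4$.

Take a maximal family $(v_k)$ of partial isometries which satisfy the conclusion of
Lemma~\ref{pi} with $\delta=1/16$, and for which the projections
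$q_k=v_k^*v_k\vee v_kv_k^*\in pDp$ are mutually orthogonal. The family is countable.
Also $\sum_kq_k=p$, as otherwise we could enlarge the family by applying the lemma to
$p'=p-\sum_kq_k$ and $p'\cdot\eta$. Keep only finitely many of the $v_k$, enough that the
remainder $q=p-\sum_kq_k$ satisfies $\|q\cdot\eta\|^2\leq1/8$.

Let $z_k=v_k$ if $v_k$ is a projection, and $z_k=v_k+v_k^*$ if $v_k^2=0$. In the second case
$\eta$ commutes with the orthogonal projections $v_k^*v_k$ and $v_kv_k^*$, and hence
$\ip{z_k\cdot\eta}{\eta\cdot z_k}=2\re\ip{v_k\cdot\eta}{\eta\cdot v_k}$. Now
$z=q+\sum_kz_k$ is a self-adjoint unitary of $pMp$, and
\[ \re\ip{z\cdot\eta}{\eta\cdot z}
=\|q\cdot\eta\|^2+\sum_k\re\ip{z_k\cdot\eta}{\eta\cdot z_k}
\leq\frac18+\frac18\sum_k\varphi(q_k)\leq\frac14. \]
As $\|\eta\|\geq3/4$, we get $\|z\cdot\eta-\eta\cdot z\|^2\geq9/8-1/2>9/16$. Together with
$\|\eta-\xi\|\leq1/4$, this gives (\ref{eq:move}).

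Let $F$ consist of $q$ (if it is non-zero), those $v_k$ which are projections, and, for each
of the other $v_k$, the two elements $f_\pm=(v_kv_k^*\pm v_k)/\sqrt2$. These satisfy
\[ f_\pm f_\pm^*=v_kv_k^*\in D, \qquad f_\pm^*f_\pm=\tfrac12(q_k\pm z_k), \]
so $F$ is a frame for $p$, and $z$ lies in the required span. If $v_k$ has degree $\kappa_k$,
then by (\ref{eq:kms}),
\[ \varphi(f_+xf_+^*)+\varphi(f_-xf_-^*)
=\varphi(v_kv_k^*\,x\,v_kv_k^*)+\kappa_k\,\varphi(v_k^*v_k\,x\,v_k^*v_k). \]
Thus $\psi_F(x)=\sum_it_i\varphi(p_ixp_i)$, where the $p_i$ are projections in $D$ with sum
$p$, and $|\log t_i|<\epsilon$. Since $\varphi(x)=\sum_i\varphi(p_ixp_i)$ for $x\in pMp$,
the bounds on $\psi_F$ follow.
\end{proof}

From here on we no longer assume that $M_*$ is separable.

\begin{theorem}\label{abelian}
Let $(A,\Delta)$ be a compact quantum group which is not of Kac type, and let $\epsilon>0$.
There are a normal functional $\psi$ on $M$ with
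$e^{-\epsilon}\varphi\leq\psi\leq e^\epsilon\varphi$, and a countably generated abelian
von Neumann subalgebra $C$ of the centraliser of $\psi$, such that no normal state of
$M\vnten M$ has $\Delta(C)$ in its centraliser.
\end{theorem}
\begin{proof}
Suppose first that $M_*$ is separable. Let $(\xi_m)_{m\geq1}$ be a sequence in which every
member of some countable dense subset of $K$ occurs infinitely often. We define frames $F_m$
for $1$, starting with $F_0=\{1\}$. For each $f\in F_{m-1}$, apply Lemma~\ref{frame} to the
projection $ff^*$, the vector $f\cdot\xi_m\cdot f^*$ and the number $2^{-m}\epsilon$, to
obtain a frame $G_f$. Let $F_m$ consist of the products $gf$ with $f\in F_{m-1}$ and
$g\in G_f$. Then
\[ (gf)(gf)^*=gg^*\in D, \qquad \sum_{g\in G_f}(gf)^*(gf)=f^*f, \]
so $F_m$ is a frame for $1$ whose partition of unity refines that of $F_{m-1}$. Let $C$ be
the abelian von Neumann algebra generated by all these partitions.

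As $\psi_{F_m}(x)=\sum_{f\in F_{m-1}}\psi_{G_f}(fxf^*)$, we have
\[ \exp(-2^{-m}\epsilon)\psi_{F_{m-1}}\leq\psi_{F_m}\leq\exp(2^{-m}\epsilon)\psi_{F_{m-1}}. \]
So $(\psi_{F_m})$ converges in norm to some $\psi$ with the stated bounds. A projection from
the $m$th partition is in the centraliser of $\psi_{F_k}$ for all $k\geq m$, and hence $C$
is contained in the centraliser of $\psi$.

The projections $P_{F_m}$ decrease, and
\[ \|P_{F_m}\xi_m\|^2=\sum_{f\in F_{m-1}}\|P_{G_f}(f\cdot\xi_m\cdot f^*)\|^2
\leq\frac{63}{64}\|P_{F_{m-1}}\xi_m\|^2. \]
By the choice of $(\xi_m)$, it follows that $P_{F_m}\rightarrow0$ strongly. If a normal state
had $\Delta(C)$ in its centraliser, then its vector $\zeta\in\mc P$ would commute with $C$.
Then $P_{F_m}\zeta=\zeta$ for all $m$, so $\zeta=0$, a contradiction.

In general, take $u$ as in Proposition~\ref{corep}, and let $M_0$ be the von Neumann algebra
generated by its entries. With the restrictions of $\Delta$ and $\varphi$, this is the
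von Neumann algebra of a compact quantum group which is not of Kac type, and it has separable
predual. So we obtain $\psi_0$ and $C\subseteq M_0$ as above. As $M_0$ is invariant under
$(\sigma_t)$, there is a $\varphi$-preserving normal conditional expectation
$E_0:M\rightarrow M_0$. Then $\psi=\psi_0E_0$ satisfies the same bounds, and has $C$ in its
centraliser. Finally, a normal state of $M\vnten M$ with $\Delta(C)$ in its centraliser would
restrict to such a state of $M_0\vnten M_0$.
\end{proof}

\section{Bounded right inverses}\label{sec:main}

The advantage of an abelian subalgebra is that bounded maps into it are automatically
completely bounded. We can then use a standard averaging argument; compare \cite{CS}, where
completely bounded projections onto general von Neumann algebras are averaged.

\begin{lemma}\label{average}
Let $N$ be a von Neumann algebra, let $C$ be a unital abelian von Neumann subalgebra, and let
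$\theta:N\rightarrow C$ be a bounded normal projection. Then $C$ is contained in the
centraliser of a normal state of $N$.
\end{lemma}
\begin{proof}
Let $C$ act on a Hilbert space, and fix a unit vector $\xi$ there. By
\cite[Proposition~2.2.6]{ER}, $\theta$ is completely bounded, and so by
\cite[Theorem~5.3.3]{ER} we can write $\theta(x)=S^*\pi(x)T$ for a $*$-representation $\pi$ of
$N$ and bounded operators $S,T$. As $\theta$ is normal, the singular part of $\pi$ contributes
nothing, and we may suppose that $\pi$ is normal.

Let $m$ be an invariant mean on the unitary group of $C$, which is abelian, and define
\[ \omega(x)=m_y\,m_z\,\ip{\theta(y^*xz)z^*\xi}{y^*\xi} \qquad (x\in N), \]
where subscripts show the variable being averaged. Then $\omega(1)=1$, because
$\theta(y^*z)=y^*z$. Also $\omega(x)=\ip{\pi(x)\zeta_1}{\zeta_2}$, where $\zeta_1$ and
$\zeta_2$ are the weak means of the bounded families $\pi(z)Tz^*\xi$ and $\pi(y)Sy^*\xi$.
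So $\omega$ is normal. A unitary $t\in C$ commutes with the range of $\theta$, so that
\[ \ip{\theta(y^*t^*xtz)z^*\xi}{y^*\xi}=\ip{\theta((ty)^*x(tz))(tz)^*\xi}{(ty)^*\xi}, \]
and hence $\omega(t^*xt)=\omega(x)$. By uniqueness of the polar decomposition, $|\omega|$ has
the same invariance, and $|\omega|/\|\omega\|$ is the required state.
\end{proof}

\begin{theorem}\label{main}
Let $(A,\Delta)$ be a compact quantum group with von Neumann algebra $M$ and convolution
product $\Delta_*:M_*\proten M_*\rightarrow M_*$. The following are equivalent:
\begin{enumerate}
\item[(1)] $(A,\Delta)$ is of Kac type;
\item[(2)] $M_*$ has a completely contractive splitting morphism;
\item[(3)] $\Delta_*$ has a bounded linear right inverse; that is, $\Delta(M)$ is the range
of a bounded normal projection on $M\vnten M$;
\item[(4)] $\Delta_*$ has a Lipschitz right inverse;
\item[(5)] for every bounded linear map $T:L^1[0,1]\rightarrow M_*$ there is a bounded linear
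map $R:L^1[0,1]\rightarrow M_*\proten M_*$ with $\Delta_*R=T$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) is known, see \cite{RX}, \cite{aristov} or \cite[Theorem~4.2]{daws}.
Clearly (2) implies (3), and (3) implies (4).

Suppose that $\rho$ is a Lipschitz right inverse, and let $T$ be as in (5). Let $Z$ be the
Banach space of pairs $(g,\omega)\in L^1[0,1]\oplus(M_*\proten M_*)$ with $Tg=\Delta_*\omega$.
The coordinate map $Z\rightarrow L^1[0,1]$ has the Lipschitz right inverse
$g\mapsto(g,\rho(Tg))$. Godefroy and Kalton \cite[Section~3]{GK} proved that if a bounded
linear surjection onto a separable real Banach space has a Lipschitz right inverse, then it
has a bounded linear one. Taking the second coordinate, we obtain a bounded real-linear map
$R_0$ with $\Delta_*R_0=T$. Then $Rg=\frac12(R_0g-iR_0(ig))$ is complex-linear, and (5) holds.

Finally, suppose that (5) holds but (1) fails. Let $\psi$ and $C$ be given by
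Theorem~\ref{abelian}. As $\psi$ is faithful, there is a normal conditional expectation
$E:M\rightarrow C$. We have $C_*\cong L^1(Y)$ for a standard probability space $Y$, and this is
a complemented subspace of $L^1(Y\times[0,1])\cong L^1[0,1]$. So (5) yields a bounded map
$R:C_*\rightarrow M_*\proten M_*$ with $\Delta_*R=E_*$. Its adjoint
$R^*:M\vnten M\rightarrow C$ is normal, and $R^*\Delta=E$. Hence $\Delta R^*$ is a bounded normal
projection of $M\vnten M$ onto $\Delta(C)$. By Lemma~\ref{average}, $\Delta(C)$ lies in the
centraliser of a normal state, contrary to the choice of $C$.
\end{proof}

Since $M_*$ is an essential module over itself, it is (relatively) operator projective as a
left module exactly when $\Delta_*$ has a completely bounded right inverse which is a left
module map. By the theorem, this happens if and only if $(A,\Delta)$ is of Kac type, and
likewise on the right. The theorem also covers biflatness, where the left inverse of $\Delta$
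is not assumed to be normal. In this way we obtain \cite[Theorem~1.1]{CLR} with ``bounded''
in place of ``completely bounded''.

\begin{proposition}
Every bounded $M_*$-bimodule map $\theta:M\vnten M\rightarrow M$ is normal. Consequently, if
such a map satisfies $\theta\Delta=\id$, then $(A,\Delta)$ is of Kac type.
\end{proposition}
\begin{proof}
By (\ref{eq:orth}), the normal functional
$\chi_\alpha(x)=\Tr_\alpha\sum_i\lambda^\alpha_i\varphi((v^\alpha_{ii})^*x)$ takes the value
$\delta_{\alpha\beta}\delta_{kl}$ at $v^\beta_{kl}$. So the two module actions of $\chi_\alpha$
on $M$, namely $(\id\otimes\chi_\alpha)\Delta$ and $(\chi_\alpha\otimes\id)\Delta$, are the same
normal projection $Q_\alpha$ onto the span of the entries of $v^\alpha$. Letting $\chi_\alpha$
act on both sides, we find that $Q_\alpha\theta=\theta(Q_\alpha\otimes Q_\alpha)$. This map is
normal, because $Q_\alpha\otimes Q_\alpha$ is normal and of finite rank. The functionals
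$\omega=\varphi((v^\alpha_{ij})^*\,\cdot\,)$ satisfy $\omega=\omega Q_\alpha$, so
$\omega\theta$ is normal for each of them. They span a dense subspace of $M_*$, and hence
$\theta$ is normal. The last statement now follows from Theorem~\ref{main}.
\end{proof}

We finish by noting some limits to any further weakening of the hypotheses. As $\Delta_*$ is
surjective, it always has a continuous right inverse, by the Bartle--Graves theorem, and every
operator $\ell^1\rightarrow M_*$ lifts. So ``Lipschitz'' cannot be replaced by ``continuous''
in (4), nor $L^1[0,1]$ by $\ell^1$ in (5). Normality cannot be dropped from (3): for
$0<q<1$ the quantum group $SU_q(2)$ is not of Kac type, but its von Neumann algebra is
injective, so there is a projection of norm one onto $\Delta(M)$. Compactness is needed as
well, because the convolution algebra of any discrete quantum group has a unit $\varepsilon$,
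and then $\omega\mapsto\omega\otimes\varepsilon$ is a right inverse to $\Delta_*$.

\begin{thebibliography}{99}
\normalsize

\bibitem{aristov} \textsc{O.\,Yu. Aristov},
  \emph{Amenability and compact type for Hopf-von Neumann algebras from the homological
  point of view}, Contemp. Math. \textbf{363} (2004), 15--37.

\bibitem{atkinson} \textsc{G. Atkinson},
  \emph{Recurrence of co-cycles and random walks},
  J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

\bibitem{CLR} \textsc{M. Caspers, H.\,H. Lee and \'E. Ricard},
  \emph{Operator biflatness of the $L^1$-algebras of compact quantum groups},
  J. Reine Angew. Math. \textbf{700} (2015), 235--244; arXiv:1301.2069.

\bibitem{CS} \textsc{E. Christensen and A.\,M. Sinclair},
  \emph{Module mappings into von Neumann algebras and injectivity},
  Proc. London Math. Soc. \textbf{71} (1995), 618--640.

\bibitem{crann1} \textsc{J. Crann},
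  \emph{Amenability and covariant injectivity of locally compact quantum groups II},
  Canad. J. Math. \textbf{69} (2017), 1064--1086; arXiv:1507.03296.

\bibitem{crann2} \textsc{J. Crann},
  \emph{Inner amenability and approximation properties of locally compact quantum groups},
  Indiana Univ. Math. J. \textbf{68} (2019), 1721--1766; arXiv:1709.01770.

\bibitem{daws} \textsc{M. Daws},
  \emph{A note on operator biprojectivity of compact quantum groups}, arXiv:0905.1935.

\bibitem{ER} \textsc{E.\,G. Effros and Z.-J. Ruan},
  \emph{Operator spaces}, Oxford University Press, New York, 2000.

\bibitem{GK} \textsc{G. Godefroy and N.\,J. Kalton},
  \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{haagerup} \textsc{U. Haagerup},
  \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type
  $\mathrm{III}_1$}, Acta Math. \textbf{158} (1987), 95--148.

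\bibitem{popa} \textsc{S. Popa},
  \emph{On a problem of R.\,V. Kadison on maximal abelian $*$-subalgebras in factors},
  Invent. Math. \textbf{65} (1981), 269--281.

\bibitem{RX} \textsc{Z.-J. Ruan and G. Xu},
  \emph{Splitting properties of operator bimodules and operator amenability of Kac algebras}.
  In \emph{Operator theory, operator algebras and related topics}, 193--216,
  Theta Found., Bucharest, 1997.

\bibitem{tak2} \textsc{M. Takesaki},
  \emph{Theory of operator algebras II}, Springer-Verlag, Berlin, 2003.

\bibitem{timm} \textsc{T. Timmermann},
  \emph{An invitation to quantum groups and duality},
  European Mathematical Society, Z\"urich, 2008.

\bibitem{woro} \textsc{S.\,L. Woronowicz},
  \emph{Compact quantum groups}.
  In \emph{Sym\'etries quantiques (Les Houches, 1995)}, 845--884,
  North-Holland, Amsterdam, 1998.

\end{thebibliography}
\end{document}
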